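\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bd}{{\bf d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ex}{{\rm E}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Po}{{\rm Po}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\title{The Satisfiability of Random Horn-SAT Formulas\\ Across the Phase Transition, with Optimal Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moore, Istrate, Demopoulos and Vardi found the limiting probability that a random Horn formula is satisfiable when the clause densities lie off the phase transition. We give a formula for this probability on $n$ variables that holds uniformly across the transition, however degenerate, with error $O(n^{-1/2})$. This order is optimal. It follows that the limit always exists, and we compute it. For clauses of lengths 1 and 3 we find every correction larger than $n^{-1/2}$ along the curve of discontinuities; they have orders $n^{-1/6}$, $n^{-1/4}$, $n^{-1/3}$ and $n^{-1/2}\ln n$. At the second-order point the leading correction has order $n^{-3/10}$.
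\end{abstract}

\section{Introduction}

Once the phase transition of a random constraint satisfaction problem has been located, one wants to know how instances of finite size behave near it. Experiments see this behavior rather than the limit, and it is where the critical exponents appear. Rigorous answers are known in few cases; the scaling window of 2-SAT~\cite{BBCKW} is the standard example.

Here we answer the question for Horn-SAT, in which every clause has at most one positive literal and satisfiability is decided by unit resolution~\cite{DG84}. Random Horn formulae were studied by Istrate~\cite{Ist02} and by Demopoulos and Vardi~\cite{DV05}. We use the model of Moore, Istrate, Demopoulos and Vardi~\cite{MIDV}. Given $\bd=(d_1,\ldots,d_k)$, put $m_j=\lfloor d_jn\rfloor$. The formula $H^k_{n,\bd}$ consists of
\begin{itemize}
\item the unit clause $\overline{x}_1$,
\item $m_1$ distinct positive unit clauses, drawn uniformly from $x_2,\ldots,x_n$, and
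\item for $2\le j\le k$, $m_j$ independent uniform clauses on $j$ distinct variables with exactly one positive literal.
\end{itemize}
Let $P_n(\bd)$ be the probability that it is satisfiable. We take $\bd$ in the set $\cal D$ of nonnegative vectors with $0<d_1<1$ and $d_2+\cdots+d_k>0$. (If $d_1$ or this sum vanishes, then $P_n=1$.) Write
\[
h(t)=\sum_{j=2}^k d_jt^{j-1},\qquad g(t)=h(t)+\ln\frac{1-t}{1-d_1}.
\]
The main theorem of~\cite{MIDV} says that $P_n(\bd)\to(1-t_0)/(1-d_1)$, provided that the smallest positive root $t_0$ of $g$ is simple. It gives no rate, and its hypothesis excludes the transition itself.

More is known for related models. Darling and Norris~\cite[Theorem~2.2]{DN05} found the limit law of the identifiable fraction of a Poisson hypergraph in the presence of multiple roots, without a rate; see also~\cite{DLN04}, and~\cite{JLTV} for the window in bootstrap percolation. For the 2-core of a random hypergraph, where there is one double root, Dembo and Montanari~\cite{DM08} found the scaling function and a correction of order $n^{-1/6}$, with error $O(n^{-5/26+\epsilon})$. They expected the next term to have order $n^{-1/3}$ and left its form open. For Brownian motion near one parabolic tangency, Barbour~\cite{Bar81} gave an approximation with error $O(n^{-1/2}\ln n)$; see also~\cite{DS85}.

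Our formula replaces the first root of $g$ by the first root of a Gaussian perturbation of $g$. Let $B_1$ be a Brownian motion and $B_2,\ldots,B_k$ Brownian bridges, all independent. For $d_1\le t<1$ set
\[
v(t)=\int_{d_1}^t\frac{r\,dr}{(1-r)^2},\qquad Z(t)=B_1(v(t))+\sum_{j=2}^k\sqrt{d_j}\,B_j(t^{j-1}).
\]
Thus for $s\le t$,
\begin{equation}\label{eq:cov}
\Cov(Z(s),Z(t))=A(s)-h(st),\qquad A(s):=v(s)+h(s)=\frac1{1-s}-\frac1{1-d_1}+g(s).
\end{equation}
Let $\tau_n$ be the least $t\ge d_1$ with $\sqrt n\,g(t)+Z(t)\le0$, or $1$ if there is none. Let $N$ be the size of the backbone, that is, the number of variables implied by the clauses other than $\overline x_1$.

\begin{theorem}\label{thm:main}
For every $k\ge 2$ and every compact ${\cal K}\subset{\cal D}$ there is a constant $C$ such that, for all $n\ge k$ and all $\bd\in\cal K$,
\begin{equation}\label{eq:main}
\left|P_n(\bd)-\frac{1-\ex\tau_n}{1-d_1}\right|\le\frac C{\sqrt n}
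\qquad\mbox{and}\qquad
\sup_t\bigl|\Pr[N>tn]-\Pr[\tau_n>t]\bigr|\le\frac C{\sqrt n}.
\end{equation}
\end{theorem}

Nothing is assumed about the roots of $g$, and $\bd$ may vary with $n$, so roots may appear or merge at any speed. The error is optimal: we show in Section~\ref{sec:roots} that near a discontinuity no continuous function of $\bd$ approximates $P_n$ to within $o(n^{-1/2})$.

The first consequence is the limit at every point, together with its scaling window. For fixed $\bd$ this is the Horn counterpart of the theorem of Darling and Norris.

\begin{theorem}\label{thm:limit}
Let $\bd\in\cal D$, and let $t_0<\cdots<t_r$ be the roots of $g$ in $(0,1)$ up to and including the first one at which $g$ changes sign. Suppose that $\bd(n)\in\cal D$ and $\sqrt n(\bd(n)-\bd)\to(a_1,\ldots,a_k)$. Put $a(t)=a_1/(1-d_1)+\sum_{j\ge2}a_jt^{j-1}$. Then
\[
\lim_{n\to\infty}P_n(\bd(n))=\frac1{1-d_1}\Bigl(1-t_0-\sum_{i=1}^r(t_i-t_{i-1})\Pr\bigl[Z(t_l)+a(t_l)>0\mbox{ for all }l<i\bigr]\Bigr).
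\]
\end{theorem}

Now take $k=3$ and $d_2=0$. By~\cite{MIDV}, the limit jumps along a curve $\Gamma$ in the $(d_1,d_3)$ plane, which ends at $(1-\sqrt\e/2,\,2)$. On $\Gamma$ with $d_3>2$, the function $g$ has the double root $t_0=\frac12(1-\sqrt{1-2/d_3})$, followed by a simple root $t_1$. Write $\cN$ and $\varphi$ for the standard normal distribution function and density. Let $B$ be a two-sided Brownian motion, and let $s^2+B(s)$ attain its minimum $\cal M$ at $s=S$. The constants $\mu_1=-\ex{\cal M}$ and $\mu_2=\ex{\cal M}^2-\ex|S|$ can be expressed through Airy functions~\cite{Gro89}.

\begin{proposition}\label{prop:fold}
Fix a point of $\Gamma$ with $d_3>2$, and at this point put
\[
\gamma=g''(t_0),\qquad \sigma^2=\frac1{1-t_0}-\frac1{1-d_1}-d_3t_0^4,\qquad
\varepsilon=\frac1\sigma\Bigl(\frac2{\gamma(1-t_0)^4}\Bigr)^{1/3}n^{-1/6}.
\]
Let $\bd$ be within $O(n^{-1/2})$ of this point, and let $x=\sqrt n\,g_{\bd}(t_0)/\sigma$, where $g_\bd$ is the function $g$ for $\bd$. Then
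\begin{align*}
(1-d_1)P_n(\bd)={}&1-t_0-(t_1-t_0)\Bigl(\cN(x)-\mu_1\varphi(x)\varepsilon-\frac{\mu_2}2x\varphi(x)\varepsilon^2\Bigr)\\
&+n^{-1/4}\sqrt{\frac{2\sigma}\gamma}\int_0^\infty\cN(-x-y^2)\,dy
+\frac{\varphi(x)}{24\sigma\gamma(1-t_0)^2}\frac{\ln n}{\sqrt n}+O(n^{-1/2}).
\end{align*}
\end{proposition}

The $\varepsilon^2$ term is the analogue, for Horn formulae, of the term sought in~\cite{DM08}. The last explicit term can be detected only because Theorem~\ref{thm:main} loses no logarithm. At the end of $\Gamma$ the exponents change.

\begin{proposition}\label{prop:cusp}
Let $\bd=(1-\sqrt\e/2,\,0,\,2)$ and $\sigma^2=15/8-2/\sqrt\e$. Then $\Pr[N>n/2+yn^{5/6}]\to\cN(-8y^3/(3\sigma))$ for every $y$, and
\[
P_n(\bd)=\frac1{\sqrt\e}\Bigl(1+\frac{24^{3/5}\mu_3}{2\sigma\sqrt{2\pi}}\,n^{-3/10}\Bigr)+O(n^{-1/3}),
\]
where $\mu_3=\int_{-\infty}^\infty\ex\max_{r\le s}\bigl(B(s)-s^3-B(r)+r^3\bigr)\,ds$ is positive and finite.
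\end{proposition}

The main difficulty is the error term. Strong approximation of the whole path~\cite{KMT} costs a factor $\ln n$. Errors of order $n^{-1/2}$ are classical for random walks whose boundaries have bounded slope on the diffusive scale~\cite{Nag70,Kee13}, but our boundary $\sqrt n\,g$ has slope of order $\sqrt n$. We use Lindeberg's method of exchanging one step at a time, as is common in such problems. The new point is that the error made on each time scale is controlled by the chance of a near tie between two minima of the path, and that these chances are summable over all scales.

\section{Horn-SAT and Random Walks}

Call the positive variable of a clause its \emph{head}, and the set of negated variables its \emph{body}. Positive unit resolution starts with the $m_1$ variables of the positive unit clauses marked as implied. In each step it processes the first implied variable not yet processed. A clause \emph{fires} when the last variable of its body is processed, and its head then becomes implied. The algorithm halts after $N$ steps, and the formula is satisfiable exactly when $x_1$ has not been implied. The $n-m_1$ variables not implied at the start are exchangeable, so
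\begin{equation}\label{eq:sym}
P_n(\bd)=\frac{n-\ex N}{n-m_1}.
\end{equation}

We next separate the firing of clauses from the choice of their heads, in the spirit of Sellke's construction for epidemics~\cite{Sel83}. Take $m_j$ independent times with distribution function $F_j(s)=\binom s{j-1}/\binom n{j-1}$, $s=0,\ldots,n$, and let $R_j(s)$ count those that are at most $s$. For $n'\in\{n,\,n-k+1\}$, let $G_i$ be geometric on $\{1,2,\ldots\}$ with success probability $(n-i)/n'$. All these variables are independent.

\begin{proposition}\label{prop:walk}
For $k\le m_1\le T<n$, the probability $\Pr[N>T]$ lies between the two values, one for each $n'$, of
\begin{equation}\label{eq:walk}
\Pr\Bigl[\,\sum_{j=2}^kR_j(s)\ge\sum_{i=m_1}^sG_i\ \mbox{ for all }m_1\le s\le T\Bigr].
\end{equation}
\end{proposition}

\begin{proof}
Reveal each clause only when it fires. Given the first $s-1$ steps, the unrevealed clauses are independent, and uniform subject to their bodies not lying in the processed set. Such a clause of length $j$ fires at step $s$ with probability $(F_j(s)-F_j(s-1))/(1-F_j(s-1))$, whatever heads have been seen. So the numbers of fired clauses may be taken to be the $R_j(s)$.

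Examine the heads of the fired clauses one at a time. When $i$ variables are implied, a fired clause of length $j$ implies a new one with probability $(n-i)/(n-j+1)$. Decide these events using independent uniform variables on $[0,1]$. By induction, the number of implied variables after each clause lies between the two counts obtained from the same uniform variables with probabilities $(n-i)/n'$. Such a count reaches $s+1$ after $\sum_{i=m_1}^sG_i$ clauses. Finally, $N>T$ exactly when at least $s+1$ variables are implied after step $s$, for every $s\le T$.
\end{proof}

\section{Main Result}\label{sec:main}

By~\eqref{eq:sym}, the first bound in~\eqref{eq:main} follows from the second by integrating over $t$. The second is plausible because, at $s=tn$, the difference of the two sums in~\eqref{eq:walk} has mean $ng(t)+O(1)$ and covariance close to that of $\sqrt n\,Z(t)$. In this section we reduce it to a comparison of two walks with independent steps, which is proved in Section~\ref{sec:comp}.

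The positive constants $c,C$ depend only on $k$ and $\cal K$, and $n$ is large. Until the end of the proof we assume that $d_j=m_j/n$, and we omit the lengths $j$ with $m_j=0$. Choose $\delta>0$ so that, throughout $\cal K$, we have $g\ge\delta$ on $[d_1,d_1+2\delta]$ and $g(1-\delta)\le-1$. Put $T_0=\lceil(d_1+\delta)n\rceil$. Fix an integer $T$ with $T_0\le T\le(1-\delta)n$, and either value of $n'$.

\paragraph{Smoothing.}
For $0\le s\le T$ define
\[
X(s)=\sum_jR_j(s)-\sum_{T_0<i\le s}G_i,\qquad
\tilde X(s)=nh(s/n)+\sum_jY_j(s)-\tilde G(s).
\]
Here $Y_j(s)=\sqrt{m_j}\,B_j((s/n)^{j-1})$. The process $\tilde G$ is zero until time $T_0$. Afterwards it is an independent Gaussian process with independent increments, drift $1/(1-s/n)$ and variance rate $v'(s/n)$. Let $M$ and $\tilde M$ be the minima of $X$ and $\tilde X$ on $[T_0,T]$, over integer and real times respectively.

By Chernoff bounds, the constraints in~\eqref{eq:walk} with $s<T_0$ fail with probability $O(\e^{-cn})$. Likewise $\Pr[\tau_n<T_0/n]=O(\e^{-cn})$. The other constraints say that $\sum_{i=m_1}^{T_0}G_i\le M$, and this sum is independent of $M$. Let $f$ be the normal distribution function with mean $n\ln\frac{1-d_1}{1-T_0/n}$ and variance $nv(T_0/n)\ge cn$. These match the mean and variance of the sum to within $O(1)$. Using the Berry--Esseen theorem for the first identity, we obtain
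\begin{equation}\label{eq:smooth}
\mbox{\eqref{eq:walk}}=\ex f(M)+O(n^{-1/2}),\qquad \Pr[\tau_n>T/n]=\ex f(\tilde M)+O(\e^{-cn}).
\end{equation}
For $1\le i\le4$ we have $\|f^{(i)}\|_\infty\le Cn^{-i/2}$ and $\|f^{(i)}\|_1\le Cn^{-(i-1)/2}$.

\paragraph{Independent steps.}
Let $\ex^*$ denote expectation when each $B_j$ is a Brownian motion and each $R_j$ has independent Poisson increments, with means $\lambda_{j,s}=m_j(F_j(s)-F_j(s-1))$. Put $\Lambda_j=m_jF_j(T)$. For $\theta_2,\ldots,\theta_k\in[-\pi,\pi]$, put $\vartheta_j=2\sin(\theta_j/2)$, so that $\vartheta_j^2/2=1-\cos\theta_j$, and define
\[
\Omega=1+\sum_j\sqrt{m_j}\,|\theta_j|,\qquad
\zeta=\e^{\ii\sum_j(\theta_jR_j(T)-\Lambda_j\sin\theta_j)},\qquad
\tilde\zeta=\e^{\ii\sum_j\vartheta_jY_j(T)}.
\]

\begin{lemma}\label{lem:comp}
$\bigl|\ex^*[\zeta f(M)]-\ex^*[\tilde\zeta f(\tilde M)]\bigr|\le C\Omega^5n^{-1/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
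Conditioning on $R_j(n)=m_j$ restores the true law of $R_j$. Up to time $T$ this conditioning has density
\[
\frac{\Pr[\Po(m-\Lambda)=m-R_j(T)]}{\Pr[\Po(m)=m]}=\int_{-\pi}^\pi\e^{\ii(\theta R_j(T)-\Lambda\sin\theta)}\nu_j(\theta)\,d\theta,
\]
where $m=m_j$, $\Lambda=\Lambda_j$ and
\[
\nu_j(\theta)=\frac{\e^{-(m-\Lambda)(1-\cos\theta)+\ii m(\sin\theta-\theta)}}{2\pi\Pr[\Po(m)=m]}.
\]
Since $m-\Lambda\ge\delta m$, we have $|\nu_j(\theta)|\le C\sqrt m\,\e^{-cm\theta^2}$. Integrating Lemma~\ref{lem:comp} against $\prod_j\nu_j$ gives
\[
\ex f(M)=\ex^*\Bigl[f(\tilde M)\prod_j\chi_j\Bigr]+O(n^{-1/2}),\qquad
\chi_j=\int_{-\pi}^\pi\e^{2\ii\sin(\theta/2)Y_j(T)}\nu_j(\theta)\,d\theta.
\]
Similarly, conditioning on $B_j(1)=0$ gives $\ex f(\tilde M)=\ex^*[f(\tilde M)\prod_j\tilde\chi_j]$, where
\[
\tilde\chi_j=\sqrt{\frac m{2\pi}}\int_{-\infty}^\infty\e^{\ii\vartheta Y_j(T)-(m-\tilde\Lambda)\vartheta^2/2}\,d\vartheta,
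\qquad\tilde\Lambda=m(T/n)^{j-1}=\Lambda+O(m/n).
\]
Both $\chi_j$ and $\tilde\chi_j$ are bounded by $C$. In $\tilde\chi_j$ the range $|\vartheta|>2$ contributes $O(\e^{-cm})$. On the rest substitute $\vartheta=2\sin(\theta/2)$. By Stirling's formula the two integrands then differ by at most $C(m^{-1}+\theta^2+m|\theta|^3)\sqrt m\,\e^{-cm\theta^2}$. Hence $|\chi_j-\tilde\chi_j|\le Cm_j^{-1/2}$. Also $\ex^*\tilde\chi_j=1$, and $\ex^*\chi_j=\int\e^{-\tilde\Lambda(1-\cos\theta)}\nu_j(\theta)\,d\theta=1+O(1/n)$.

Replace the $\chi_j$ by the $\tilde\chi_j$ one at a time. The $j$th error is the expectation of $f(\tilde M)(\chi_j-\tilde\chi_j)$ times a bounded factor that does not involve $Y_j$. Deleting $Y_j$ from $\tilde X$ changes $f(\tilde M)$ by $O(\sqrt{m_j/n})$ in $L^1$, and so changes this error by $O(n^{-1/2})$. After the deletion the expectation factorizes and is $O(1/n)$. Therefore $\ex f(M)=\ex f(\tilde M)+O(n^{-1/2})$.

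With~\eqref{eq:smooth} and Proposition~\ref{prop:walk}, this proves the second bound in~\eqref{eq:main} at $t=T/n$. To remove the integrality assumptions, note that the second identity in~\eqref{eq:smooth} holds for real $T$ and real $d_jn$. Moving these by at most $1$, with $T_0$ fixed, changes $f$ uniformly by $O(n^{-1/2})$ and changes $\tilde M$ by $O(1)$ in $L^1$. Finally, $\Pr[\tau_n>t]$ is within $O(\e^{-cn})$ of $1$ at $t=T_0/n$ and of $0$ at $t=1-\delta$, so monotonicity covers all other $t$.
\end{proof}

\section{Comparing the Two Walks}\label{sec:comp}

This section proves Lemma~\ref{lem:comp}. We write $\ex$ for $\ex^*$.

\paragraph{Single steps.}
Let $\xi_s$ and $\tilde\xi_s$ be the increments of $X$ and $\tilde X$ over $[s-1,s]$. Factor $\zeta=\prod_s\zeta_s$ and $\tilde\zeta=\prod_s\tilde\zeta_s$ accordingly, using $\Lambda_j=\sum_{s\le T}\lambda_{j,s}$. The steps have uniformly exponential tails. With $\lambda_j(s)=(j-1)d_j(s/n)^{j-2}$ we have $\lambda_{j,s}=\int_{s-1}^s\lambda_j+O(d_j/n)$, and the means and variances of $\xi_s$ and $\tilde\xi_s$ agree to within $O(1/n)$. After time $T_0$, the process $\tilde X$ has drift $b(s)=g'(s/n)$ and variance rate $A'(s/n)\in[c,C]$, and $\Pr[\xi_s\ge1]\ge c$.

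From the Poisson generating function,
\[
\ex\zeta_s=\e^{-\sum_j\lambda_{j,s}(1-\cos\theta_j)},\qquad
\ex[\zeta_s\xi_s]=\ex\zeta_s\cdot\Bigl(\ex\xi_s+\sum_j\lambda_{j,s}(\e^{\ii\theta_j}-1)\Bigr).
\]
The same formulas hold for the Gaussian step, with $\int_{s-1}^s\lambda_j$ for $\lambda_{j,s}$ and $\ii\vartheta_j$ for $\e^{\ii\theta_j}-1$. In both cases the weight changes the second moment by $O(\sum_jd_j|\theta_j|)$. Since $d_j\theta_j^2\le\Omega^2/n$ and $d_j|\theta_j|\le C\Omega/\sqrt n$,
\begin{equation}\label{eq:mom}
\bigl|\ex[\zeta_s\xi_s^i]-\ex[\tilde\zeta_s\tilde\xi_s^i]\bigr|\le C\Omega^2n^{(i-3)/2}\qquad(i=0,1,2).
\end{equation}

\paragraph{Blocks.}
The function $(1-t)g'(t)=(1-t)h'(t)-1$ is a nonzero polynomial of degree less than $k$. \emph{Mark} $T_0$ and $T$. For each complex zero $\omega$ of the polynomial, also mark the integer nearest to $n\,{\rm Re}\,\omega$ if it lies in $[T_0,T]$. Split each gap between consecutive marked points at an integer midpoint. In each half, move from the midpoint towards the marked point, and while at distance $y\ge100$ from it, cut off a \emph{block} of length $\lfloor y/12\rfloor$. Only $O(1)$ steps of $[T_0,T]$ lie in no block.

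For a block $I$ of length $L$, put $\ell=\sqrt L$ and $z=\ell\max_I|b|$, so that $z\le C\ell$. Let $3I$ and $5I$ be the concentric intervals of lengths $3L$ and $5L$. Both are at distance at least $8L$ from the marked points. Now $b(s)$ is a constant times $\prod_\omega(s-n\omega)/(1-s/n)$, and considering one factor at a time gives the following.
\begin{itemize}
\item[(B1)] On $5I$ the drift has constant sign, $cz/\ell\le|b|\le Cz/\ell$, and $|b^{(i)}|\le C_iz\ell^{-1-2i}$.
\item[(B2)] Number the blocks of one half $I_1,\ldots,I_K$, starting from the marked point. Their lengths are nondecreasing, and $z_{i+1}\le Cz_i$. For $i'\ge i$ we have $L_{i'}\ge c\,(1.07)^{i'-i}L_i$ and $z_{i'}/\ell_{i'}\ge cz_i/\ell_i$.
\end{itemize}
For the last inequality, observe that as $s$ moves from $I_1$ towards the midpoint, each $|s-n\omega|$ either increases or changes by a bounded factor.

\paragraph{Near ties.}
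A \emph{hybrid} $\Xi$ is a path on $[T_0,T]$ made of independent steps. Its $s$th step is either a jump $\xi_s$ at time $s$ or the piece of $\tilde X$ over $[s-1,s]$, except that one step may be replaced by zero. Three estimates hold for all hybrids and all $L,y\ge1$.
\begin{itemize}
\item[(H1)] On $L$ consecutive steps, the increments of $\Xi$ deviate from those of $\int b$ by more than $y\sqrt L$ with probability at most $C\e^{-cy}$.
\item[(H2)] The increment over $L$ steps lies in a given interval of length $y$ with probability at most $Cy/\sqrt L$.
\item[(H3)] Suppose $|b|\le C/\sqrt L$ on the $L$ steps after an integer time $s$. Then $\min_{r\ge s}\Xi(r)-\Xi(s)$ lies in a given interval of length $y$ with probability at most $C(y/\sqrt L)^{1/6}$. The same holds with time reversed.
\end{itemize}
Here (H1) is the exponential maximal inequality, and (H2) follows from the Berry--Esseen theorem.

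For (H3), the minimum over $r\ge s+L$ is an increment over $L$ steps plus an independent variable, so (H2) applies to it. For the minimum over $[s,s+L]$ we use Sakhanenko's theorem~\cite{Sak85}: independent centered variables $\eta_i$ can be coupled with independent centered normal variables $\eta_i'$ of the same variances so that $\ex\max_l|\sum_{i\le l}(\eta_i-\eta_i')|^4\le C\sum_i\ex\eta_i^4$. The oscillations within single steps also have bounded fourth moments. So, except with probability $CL^{-1/3}$, this minimum is within $L^{1/3}$ of the minimum of a Brownian motion with drift $O(L^{-1/2})$, run for a time of order $L$. Without drift that minimum has density $O(L^{-1/2})$. The Cameron--Martin formula and the Cauchy--Schwarz inequality now bound the probability by $C((y+L^{1/3})/\sqrt L)^{1/2}+CL^{-1/3}$, which implies (H3).

For a block $I$, let $M_-$, $M_0$ and $M_+$ be the minima of $\Xi$ before $3I$, on $3I$ and after $3I$, endpoints included. Taking suprema over hybrids, put
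\[
p_\pm=\sup\Pr[M_0\le M_\pm+3\ell],\qquad p=\min(p_-,p_+),\qquad q=\sup\Pr\bigl[|M_+-M_-|\le3\ell\bigr],
\]
and let $\rho_I=(1+z)^4p^{1/3}+q^{1/3}$.

\begin{lemma}\label{lem:ties}
$\sum_I\rho_I\le C$.
\end{lemma}

\begin{proof}
There are at most $2k$ halves, so consider one, with blocks $I_1,\ldots,I_K$. Call the side of a block facing the midpoint its \emph{far} side. Let $s$ be the far endpoint of $3I_i$, and let $M_{\rm far}$ be the corresponding one of $M_\pm$. Then $M_{\rm far}-\Xi(s)$ is independent of the increments on the other side of $s$. Let $i_*$ be the first index with $z_{i_*}\ge1$, or $K$ if there is none. In the latter case $\rho_{I_K}\le C$ trivially.

First let $i<i_*$. By (B1) and (B2), $|b|\le C/\ell_{i_*}$ on the $L_{i_*}$ steps beyond $s$. Condition on the increments on the near side of $s$. The event defining $q_i$ confines $M_{\rm far}-\Xi(s)$ to an interval of length $6\ell_i$. The event $M_0\le M_{\rm far}+3\ell_i$ confines it to $[M_0-\Xi(s)-3\ell_i,\,0]$, whose expected length is at most $C\ell_i$ by (H1). So (H3) and Jensen's inequality give $p_i,q_i\le C(\ell_i/\ell_{i_*})^{1/6}$. These blocks contribute a geometric series.

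Now let $z_{i_*}\ge1$ and $i\ge i_*$, so that $z_i\ge c\,\ell_i/\ell_{i_*}$. By (B1), at one end of $5I_i$ the function $\int b$ is lower by at least $cz_i\ell_i$ than anywhere on $3I_i$. Hence $p_i\le C\e^{-cz_i}$ by (H1). If $|M_+-M_-|\le3\ell_i$, then one of three things happens.
\begin{itemize}
\item $M_0\le\min(M_-,M_+)$. This has probability at most $p_i$.
\item $M_{\rm far}$ is within $3\ell_i$ of the global minimum and is attained in a block $I_{i'}$ with $i'\ge i$. For each $i'$ this has probability at most $p_{i'}$.
\item $M_{\rm far}$ is attained beyond the midpoint. Then the minimum beyond the midpoint, measured from $\Xi(s)$, lies in an interval of length $6\ell_i$ determined by the near side. Applying (H2) to the steps from $s$ to the midpoint bounds the probability by $C\ell_i/\ell_K$. (If there are fewer than $L_K$ such steps, then $K-i=O(1)$ and the bound is trivial.)
\end{itemize}
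Thus $q_i\le C\ell_i/\ell_K+2\sum_{i'\ge i}p_{i'}$. By the geometric growth of $\ell_i$, both $\sum(1+z_i)^4p_i^{1/3}$ and $\sum q_i^{1/3}$ are bounded.
\end{proof}

\paragraph{The Gaussian future.}
For real $s\in[T_0,T]$ define
\[
u(s,y)=\ex\Bigl[\e^{\ii\sum_j\vartheta_j(Y_j(T)-Y_j(s))};\ y+\tilde X(r)-\tilde X(s)>0\mbox{ for all }r\in[s,T]\Bigr].
\]
Then $|u|\le1$, and $u=0$ for $y\le0$. Derivatives at $y=0$ are taken from the right. Let $D_s=X(s)-\min_{T_0\le r\le s}X(r)$.

\begin{lemma}\label{lem:der}
Let $I$ be a block, and let $s$ range over the steps $[s-1,s]\subset I$.
\begin{itemize}
\item[\rm(a)] For $|y|\le\ell$, $\ \ex\bigl[\ell|u_y(s,D_{s-1}+y)|+\ell^2|u_{yy}(s,D_{s-1}+y)|\bigr]\le C\Omega^3\rho_I$.
\item[\rm(b)] $|u_y(s,\cdot)|\le C\Omega$, and $\kappa_I:=\max_s\sup_{0\le y\le\ell}|u_y(s,y)|\le C\Omega^3(1+z)^3p_+^{1/3}/\ell$.
\item[\rm(c)] For fixed $\alpha>0$, $\ \sum_s\ex\,\e^{-\alpha D_{s-1}}\le C_\alpha(1+z)\ell\,p_-+L\e^{-\alpha\ell}$.
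\end{itemize}
\end{lemma}

\begin{proof}
For $y>0$ and $s<T$, the function $u$ solves the backward equation
\[
u_s+\tfrac12A'(s/n)u_{yy}+\Bigl(b+\ii\sum_j\vartheta_j\lambda_j\Bigr)u_y-\tfrac12\sum_j\vartheta_j^2\lambda_j\,u=0,\qquad u(s,0)=0.
\]
Measure space in units of $\ell/(\Omega+z)$, and time in the square of this unit. By (B1), on $5I$ the equation is then uniformly parabolic, and its coefficients and their derivatives are bounded. The real and imaginary parts of $u$ are coupled only through lower-order terms. The interior and boundary Schauder estimates~\cite[Chapters IV and VII]{LSU} therefore bound the derivatives of $u$ in these units by $C\sup|u|$. That is,
\begin{equation}\label{eq:sch}
|\partial_y^iu(s,y)|\le C\bigl((\Omega+z)/\ell\bigr)^i\qquad(s\in I,\ y\ge0,\ i\le3).
\end{equation}
This gives the first claim of (b). We sharpen it using the following consequence of Taylor's formula: for $V\in C^3[y,\infty)$ and $0<\epsilon\le1$,
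\begin{equation}\label{eq:int}
\ell|V'(y)|+\ell^2|V''(y)|\le C\epsilon^{-2}\sum_{i=1}^2|V(y+i\epsilon\ell)-V(y)|+C\epsilon\ell^3\sup|V'''|.
\end{equation}
For $0\le y\le3\ell$, the event defining $u(s,y)$ implies $M_0\le M_++3\ell$ for the path $\tilde X$, so $|u(s,y)|\le p_+$. Taking $\epsilon=p_+^{1/3}$ completes (b).

For (a), let $s'$ be the right endpoint of $3I$. Write $u(s,\cdot)=V_1-V_2$, where $V_1$ is defined like $u$ but with the constraint imposed only on $[s',T]$. Then $V_1$ is the convolution of $u(s',\cdot)$ with a kernel of the following form: a normal density with variance of order $L$, times $\e^{\ii\beta y}$ with $|\beta|\le C\Omega/\sqrt n$, times a constant of modulus at most $1$. Hence $|V_1'''|\le C(\Omega/\ell)^3$, with no factor of $z$. By~\eqref{eq:sch}, $|V_2'''|\le C((\Omega+z)/\ell)^3$ on $[0,\infty)$.

Consider the hybrid that is discrete before step $s$, zero at step $s$ and Gaussian afterwards. Let $\mu$ be its minimum up to time $s$, and let $y',y''\in[-\ell,3\ell]$. The weights have modulus $1$, so
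\begin{align*}
\ex|V_2(D_{s-1}+y')|&\le\Pr\Bigl[\min_{[s,s']}\Xi\le\mu-y'<M_+\Bigr]\le p,\\
\ex|V_1(D_{s-1}+y')-V_1(D_{s-1}+y'')|&\le\Pr\bigl[|M_+-\mu|\le3\ell\bigr]\le p+q.
\end{align*}
The first line uses $\mu\le M_-$. The second uses that either $\mu=M_-$ or $M_0\le\mu\le M_-$. On the event $D_{s-1}+y\ge0$, apply~\eqref{eq:int} to $V_2$ with $\epsilon^3=p$ and to $V_1$ with $\epsilon^3=\min(1,p+q)$. Off this event the derivatives of $u$ vanish. This proves (a).

For (c), let $\phi(y)=\e^{-\alpha y}+\alpha y-1$ for $y\ge0$, and $\phi(y)=0$ for $y\le0$. This function is convex and $\alpha$-Lipschitz. Since $D_s=\max(D_{s-1}+\xi_s,0)$ and $\Pr[\xi_s\ge1]\ge c$,
\[
\ex[\phi(D_s)-\phi(D_{s-1})\mid D_{s-1}]\ge c_\alpha\e^{-\alpha D_{s-1}}-\alpha|\ex\xi_s|.
\]
Sum this from the first time in $I$ at which $D\le\ell$. Given that time, the final value of $D$ has mean at most $C(1+z)\ell$ by (H1), and $\sum_s|\ex\xi_s|\le C(1+z)\ell$. So the remaining terms $\e^{-\alpha D_{s-1}}$ have expected sum at most $C_\alpha(1+z)\ell$. Such a time exists only if $M_0\le M_-+\ell$, which has probability at most $p_-$. The earlier terms total at most $L\e^{-\alpha\ell}$.
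\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Let $\Delta_s$ be the change in the weighted expectation when step $s$ is switched from Gaussian to discrete, the earlier steps being discrete and the later ones Gaussian. We bound $\sum_s|\Delta_s|$. Condition on the first $s-1$ steps, whose weight has modulus $1$, and put $x_0=X(s-1)$.

If $s\le T_0$, the two conditional expectations have the form $\ex[\zeta_sw(x_0+\xi_s)]$ and $\ex[\tilde\zeta_sw(x_0+\tilde\xi_s)]$, where $w$ is a weighted average of translates of $f$. Thus $|w^{(i)}|\le Cn^{-i/2}$, and Taylor's formula with~\eqref{eq:mom} gives $|\Delta_s|\le C\Omega^2n^{-3/2}$.

If $s>T_0$, let $\mu=x_0-D_{s-1}$ be the minimum so far, and put
\[
w(x)=\int_{-\infty}^\mu f'(a)\,u(s,x-a)\,da.
\]
The discrete step gives exactly $\ex[\zeta_sw(x_0+\xi_s)]$. The Gaussian step gives $\ex[\tilde\zeta_sw(x_0+\tilde\xi_s)]$, except that we must remove the levels $a<\mu$ reached during the step. If $\eta$ is the oscillation of the step, the part removed is at most
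\begin{equation}\label{eq:osc}
Cn^{-1/2}\,\eta\,\sup_{y\le\eta}|u(s,y)|\;{\bf 1}\{\eta\ge D_{s-1}\}.
\end{equation}
Also $w$ is $Cn^{-1/2}$-Lipschitz. Hence each of the $O(1)$ steps outside the blocks has $|\Delta_s|\le C\Omega^2n^{-1/2}$.

Now let the step lie in a block $I$. Evaluating $u$ and its derivatives at $(s,x-\mu)$, we have for $x\ne\mu$
\begin{align*}
w''(x)&=-f'(\mu)u_y-f''(\mu)u+\int_{-\infty}^\mu f'''(a)u(s,x-a)\,da,\\
w'''(x)&=-f'(\mu)u_{yy}-f''(\mu)u_y-f'''(\mu)u+\int_{-\infty}^\mu f''''(a)u(s,x-a)\,da.
\end{align*}
At $x=\mu$ the function $w'$ is continuous, and $w''$ jumps by at most $C\kappa_In^{-1/2}$. Expand $w$ to second order at $x_0$. By~\eqref{eq:mom}, the polynomial parts of the two expectations differ by at most
\[
C\Omega^2\bigl(n^{-3/2}+n^{-1}|u_y(s,D_{s-1})|\bigr).
\]
For a step $\xi$ with $|\xi|\le\ell$, the remainder is at most
\[
|\xi|^3\int_0^1|w'''(x_0+r\xi)|\,dr+C\kappa_In^{-1/2}\xi^2\,{\bf 1}\{|\xi|\ge D_{s-1}\}.
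\]
For $|\xi|>\ell$ it is at most $C\Omega n^{-1/2}\xi^2$, by Lemma~\ref{lem:der}(b). In~\eqref{eq:osc}, the supremum is at most $\kappa_I\eta$ if $\eta\le\ell$, and at most $1$ otherwise.

Both $\xi$ and $\eta$ are independent of $D_{s-1}$ and have exponential tails. Taking expectations, and using Lemma~\ref{lem:der}(a) and $\ell\le\sqrt n$, we get for some constant $\alpha>0$
\[
\sqrt n\,|\Delta_s|\le C\Omega^5\Bigl(\frac{\rho_I}L+\frac1n+\e^{-\alpha\ell}\Bigr)+C\kappa_I\,\ex\,\e^{-\alpha D_{s-1}}.
\]
Since $p_+^{1/3}p_-\le p^{1/3}$, parts (b) and (c) of Lemma~\ref{lem:der} bound the sum of this over $I$ by $C\Omega^5(\rho_I+L/n+L\e^{-\alpha\ell})$. By Lemma~\ref{lem:ties} and (B2), the sum over all blocks is at most $C\Omega^5$.
\end{proof}

\section{Application to Multiple Roots}\label{sec:roots}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The function $g$ is positive on $(0,d_1]$, tends to $-\infty$ at $1$, and has fewer than $k$ critical points, so $t_0,\ldots,t_r$ are well defined. Build all the processes from the same $B_1,\ldots,B_k$. Almost surely, the process defining $\tau_n$ for $\bd(n)$ is eventually positive near $d_1$, and it equals
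\[
\sqrt n\,g(t)+a(t)+Z(t)+o(1)
\]
uniformly on compact subsets of $(d_1,1)$. Now $g\ge0$ on $[d_1,t_r]$, with equality only at the $t_i$, and $g<0$ just beyond $t_r$. Almost surely no $Z(t_i)+a(t_i)$ is zero. So $\tau_n$ converges to the first $t_i$ with $i<r$ and $Z(t_i)+a(t_i)<0$, or to $t_r$ if there is none. Take expectations and apply Theorem~\ref{thm:main}.
\end{proof}

Three remarks follow. First, the formula of~\cite{MIDV} remains true whenever $t_0$ has odd multiplicity. For fixed $\bd$ with $r=1$, the limit is the average of the values given by $t_0$ and $t_1$. For $r\ge2$ the limit involves the covariance~\eqref{eq:cov}. Its term $-h(st)$ comes from fixing the numbers of clauses, and is absent from the Poisson model of~\cite{DN05}.

Second, the error in Theorem~\ref{thm:main} is optimal. Take any point with $r\ge1$, such as a point of $\Gamma$ with $d_3>2$, and increase $d_1$ by $n^{-1/2}$. By Theorem~\ref{thm:limit}, $P_n$ changes by at least a positive constant. But $P_n$ is a step function of $d_1$ with at most $\sqrt n+1$ jumps in this range, so some jump has size at least $cn^{-1/2}$. Every continuous function of $\bd$ is therefore at uniform distance at least $cn^{-1/2}/2$ from $P_n$.

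Third, our constants depend on $\cal K$. We make no claim about sequences with $d_1\to0$, and we do not treat the 2-core model of~\cite{DM08}.

\section{Finite-Size Scaling for $H^3_{n,d_1,0,d_3}$}

By Theorem~\ref{thm:main}, Propositions~\ref{prop:fold} and~\ref{prop:cusp} reduce to statements about $\tau_n$. We first prove a local expansion, in the tradition of~\cite{Bar81,DS85}.

Fix $d_1<t_-<t_+<1$, a closed interval $J\subset[t_-,t_+]$ and a point $t\in J$. Put $\sigma_t^2={\rm Var}\,Z(t)$ and $x_t=\sqrt n\,g(t)/\sigma_t$. Parametrize $r\in J$ by $w=A(r)-A(t)$, and in this section let
\[
\beta(w)=\sqrt n\,(g(r)-g(t)),\qquad M=\min_w\bigl(\beta(w)+B(w)\bigr).
\]
Say that a function $\beta$ with $\beta(0)=0$ has \emph{scale} $\lambda\in(0,1]$ if $\beta(w)\ge c|w|/\sqrt\lambda-C\sqrt\lambda$. In that case $M/\sqrt\lambda$, and the location of the minimum divided by $\lambda$, have uniformly exponential tails. This has the following consequence.
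\begin{itemize}
\item[(S)] If two functions of scale $\lambda$ differ by at most $C\eta\sqrt\lambda\,(1+|w|/\lambda)^4$, then the corresponding minima differ by $O(\eta\sqrt\lambda)$ in each $L^p$. Extending the domain within $|w|\ge c$, while keeping the scale, changes the minimum by $O(\e^{-c/\lambda})$.
\end{itemize}

\begin{lemma}\label{lem:local}
If $\beta$ has scale $\lambda$, then
\[
\Pr\Bigl[\min_J(\sqrt n\,g+Z)>0\Bigr]=\cN(x_t)+\frac{\varphi(x_t)}{\sigma_t}\,\ex M+O(\lambda).
\]
\end{lemma}

\begin{proof}
Let all the $B_j$ be Brownian motions. Then $Z$ has independent increments, and we may write $Z(r)-Z(t)=B(w)$. Up to time $t_+$, the true law has a density that is a Gaussian function of the variables $U_j=B_j(t_+^{j-1})$, $2\le j\le k$. Put $U_1=Z(t)-B_1(v(t_-))$, and integrate out the independent variable $B_1(v(t_-))$. The probability becomes $\ex\Psi(U_1+M,U_2,\ldots,U_k)$, where $\Psi$ and its first four derivatives are bounded uniformly in $n$. Replacing $M$ by a constant $y$ gives $\cN(x_t+y/\sigma_t)$. Hence
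\[
\ex\,\partial_1\Psi(U)=\varphi(x_t)/\sigma_t,\qquad\ex\,\partial_1^2\Psi(U)=-x_t\varphi(x_t)/\sigma_t^2.
\]

Let ${\cal F}_i$ be generated by $B$ on $|w|\le2^i\lambda$, and let $M_i$ be the minimum restricted to this range. For $l=1,2$ we have $\|M^l-M_i^l\|_2\le C\lambda^{l/2}4^{-i}$. The Gaussian vector $U^{(i)}=\ex[U\mid{\cal F}_i]$ has variance $O(2^i\lambda)$, and $U-U^{(i)}$ is independent of ${\cal F}_i$. So for $\chi=\partial_1^l\Psi$,
\[
\ex[\chi(U)\mid{\cal F}_i]=\ex\chi(U)+U^{(i)}\cdot\ex\nabla\chi(U)+O(|U^{(i)}|^2+2^i\lambda).
\]
Multiply by $M_i^l-M_{i-1}^l$, where $M_{-1}=0$, take expectations, and sum over $i\ge0$. This gives
\[
\ex[M^l\chi(U)]=\ex M^l\,\ex\chi(U)+\Cov(M^l,U)\cdot\ex\nabla\chi(U)+O(\lambda^{1+l/2}).
\]
The same sum shows that $\Cov(M^l,U)=O(\lambda^{(1+l)/2})$. Expanding $\Psi$ to second order in $M$, we find that the probability equals
\begin{equation}\label{eq:second}
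\cN(x_t)+\frac{\varphi(x_t)}{\sigma_t}\ex M-\frac{x_t\varphi(x_t)}{2\sigma_t^2}\ex M^2+\Cov(M,U)\cdot\ex\nabla\partial_1\Psi(U)+O(\lambda^{3/2}).
\end{equation}
The third and fourth terms are $O(\lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fold}]
We may replace $t_0$ by the nearby local minimizer of $g=g_\bd$, replace $t_1$ by the nearby root, and evaluate the constants at $\bd$. This changes each term, and $x$, by $O(n^{-1/2})$. Put $a=A'(t_0)=(1-t_0)^{-2}$ and $\lambda_0=n^{-1/3}$, and fix a small $\delta>0$. The event $\tau_n<t_0-\delta$ has probability $O(\e^{-cn})$. So, up to this error, Lemma~\ref{lem:local} with $J$ starting at $t_0-2\delta$ computes the probability that $\tau_n$ lies beyond $J$.

We first find $Q=\Pr[\tau_n>t_0+\delta]$. Take $t=t_0$ and $J=[t_0-2\delta,t_0+\delta]$. Then $\beta$ has scale $\lambda_0$, and $\beta(w)=w^2/(\sigma\varepsilon)^3+O(\sqrt n|w|^3)$. By (S) with $\eta=\lambda_0$, we may replace $\beta$ in~\eqref{eq:second} by this parabola on the whole line, at a cost of $O(n^{-1/2})$. By Brownian scaling, the minimum is then $\sigma\varepsilon{\cal M}$ and its location is $w^*=(\sigma\varepsilon)^2S$.

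By Gaussian integration by parts, $\Cov(M,U_j)$ is the mean of the function $w\mapsto\Cov(B(w),U_j)$ at $w^*$. This function is $\min(w,0)+O(w^2)$ for $j=1$, and a multiple of $w$ plus $O(w^2)$ for $j\ge2$. Since $S$ is symmetric, the fourth term of~\eqref{eq:second} is $\frac12x\varphi(x)\varepsilon^2\ex|S|+O(n^{-1/2})$. Hence
\[
Q=\cN(x)-\mu_1\varphi(x)\varepsilon-\tfrac12\mu_2x\varphi(x)\varepsilon^2+O(n^{-1/2}).
\]

For $0\le u\le\delta$, cutting $J$ at $t_0+u$ changes $M$ by $O(\sqrt{\lambda_0}\,\e^{-cu/\lambda_0})$ in $L^1$. As $\Psi$ is Lipschitz, $\Pr[\tau_n>t_0+u]$ differs from $Q$ by at most a constant times this amount. For $t_0+\delta\le t\le t_1+\delta$, the simplicity of $t_1$ gives $|\Pr[\tau_n>t]-Q{\bf 1}\{t<t_1\}|\le C\e^{-cn(t-t_1)^2}$. Integrating,
\begin{equation}\label{eq:etau}
\ex\tau_n=t_0+(t_1-t_0)Q-\int_0^\delta\Pr[\tau_n\le t_0-u]\,du+O(n^{-1/2}).
\end{equation}

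Now take $t=t_0-u$ and $J=[t_0-2\delta,t]$. For $u\le\lambda_0$ the scale is $\lambda_0$, so $\Pr[\tau_n\le t]=\cN(-x_t)+O(\sqrt{\lambda_0})$. For $u\ge\lambda_0$ the scale is $1/(nu^2)$. In that range use (S) with $\eta=1/(nu^3)$ to replace $\beta$ by its tangent $\sqrt n\,|g'(t)||w|/A'(t)$. A Brownian motion with drift $b>0$ has expected minimum $-1/(2b)$, so
\[
\Pr[\tau_n\le t]=\cN(-x_t)+\frac{\varphi(x_t)}{\sigma_t}\cdot\frac a{2\gamma u\sqrt n}+O\Bigl(\frac1{\sqrt n}+\frac1{nu^2}+\frac1{n^{3/2}u^4}\Bigr).
\]
In both ranges the error integrates to $O(n^{-1/2})$. With $y=un^{1/4}\sqrt{\gamma/(2\sigma)}$ we have $x_t=x+y^2+O(u(1+y^2))$, and in particular $x_t\ge y^2/2-C$. Therefore
\begin{align*}
\int_0^\delta\cN(-x_t)\,du&=n^{-1/4}\sqrt{\frac{2\sigma}\gamma}\int_0^\infty\cN(-x-y^2)\,dy+O(n^{-1/2}),\\
\int_{\lambda_0}^\delta\frac{\varphi(x_t)}{\sigma_t}\frac{du}u&=\frac{\varphi(x)}\sigma\ln\frac{n^{-1/4}}{\lambda_0}+O(1)=\frac{\varphi(x)\ln n}{12\sigma}+O(1).
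\end{align*}
Substituting these in~\eqref{eq:etau} and applying Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cusp}]
Here $g'(t)=-(2t-1)^2/(1-t)$ and $g(\frac12+u)=-\frac83u^3+O(u^4)$. Also $A'(\frac12)=4$ and $\sigma_{1/2}=\sigma$. Fix a small $\delta>0$, and take $t=\frac12+u$ with $|u|\le\delta$ and $J=[\frac12-2\delta,t]$. Then $\beta(w)\ge c\sqrt n\,|w|(u^2+w^2)$, so $\beta$ has scale $\lambda=\min(n^{-1/5},1/(nu^4))$. Writing $M(t)$ for $M$, Lemma~\ref{lem:local} gives
\[
\Pr[\tau_n>t]=\cN(x_t)+\frac{\varphi(x_t)}{\sigma_t}\ex M(t)+O(\lambda),\qquad|\ex M(t)|\le C\sqrt\lambda.
\]
Taking $u=yn^{-1/6}$ proves the limit law.

For the mean, integrate over $|u|\le\delta$; the variable $\tau_n$ lies in this range except with probability $O(\e^{-cn})$. The last term contributes $O(n^{-2/5})$. Pairing $u$ with $-u$, the first term contributes
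\[
\delta+O\Bigl(\int_0^\delta\sqrt n\,u^4\e^{-cnu^6}du\Bigr)=\delta+O(n^{-1/3}).
\]
In the middle term, $\varphi(x_t)/\sigma_t=\varphi(0)/\sigma+O(|u|+\min(1,nu^6))$, and this error contributes $O(n^{-1/3})$.

It remains to integrate $\ex M(t)$. In the variable $\hat w=A(t)-A(\frac12)$ we have $g=-\hat w^3/24$, up to an error whose derivative is $O(|\hat w|^3)$, and $dt=(\frac14+O(|u|))\,d\hat w$. By (S) with $\eta=|u|+\lambda$, we may use the exact cubic on the whole line and $dt=d\hat w/4$, at a total cost of $O(n^{-1/2}\ln n)$. Brownian scaling with $\hat w=(24/\sqrt n)^{2/5}s$ turns the integral into $-\frac14(24/\sqrt n)^{3/5}\mu_3$. The integrand defining $\mu_3$ is positive and $O(\min(1,s^{-2}))$, so $0<\mu_3<\infty$. Thus
\[
\ex\tau_n=\frac12-\frac{24^{3/5}\mu_3}{4\sigma\sqrt{2\pi}}\,n^{-3/10}+O(n^{-1/3}),
\]
and Theorem~\ref{thm:main} with $1-d_1=\sqrt\e/2$ gives the result.
\end{proof}

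\end{document}
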